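\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\pf}[1]{\noindent\textit{Proof of #1--} }
\newcommand{\done}{\hfill$\square$\medskip}

\title{Private Information Retrieval with Arbitrarily Coded Storage\\ -- Sums of Projections \textit{meet} PIR}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In private information retrieval (PIR), a user downloads one of $K$ messages from $N$ databases, none of which may learn which one. We study the case in which each database can hold only a fraction $\mu=t/N$ of the library. The download cost $1+\frac1t+\cdots+\frac1{t^{K-1}}$ is known to be achievable for integer $t$ by uncoded storage, and for finitely many fractions $t$ by MDS codes.

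We achieve this cost for every $t\geq1$ in the set $\Sigma_N$ of numbers for which $tI$ is a sum of $N$ orthogonal projections. For $N\geq4$ this set is infinite and contains all $t$ with $t^2\leq N(t-1)$. We then prove two converses. First, for every $N$, $K$ and $\mu$, the lower convex hull of these points is the exact tradeoff for linear codes that encode messages separately. Second, every scheme, including nonlinear schemes that encode messages jointly, has rate at most $1-\frac1t+6K^{-1/3}$. We obtain the limit of the capacity as $K\to\infty$ for linear storage at every $t$. For unrestricted storage and $N\geq4$, we obtain it for all $t\in[1,N]$ outside two intervals of total length less than $2/(N-3)$.
\end{abstract}

\section{Introduction}

The PIR problem \cite{Chor} asks how cheaply a user can read one of $K$ messages from $N$ non-colluding databases while hiding its index from each of them. For replicated databases and long messages, Sun and Jafar \cite{SJ} showed that the least download per desired bit is $f_K(N)$, where
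\[
f_K(t)=1+\frac1t+\cdots+\frac1{t^{K-1}}.
\]
Abdul-Wahid, Almoualem, Kumar and Tandon \cite{Source} limited each database to a fraction $\mu=t/N$ of the library and achieved $f_K(t)$ for $t=1,\ldots,N$. Attia, Kumar and Tandon \cite{AKT} proved that the convex hull of these points is optimal for uncoded storage. Banawan and Ulukus \cite{BU} found the optimal cost $f_K(N/j)$ for messages stored with an $(N,j)$ MDS code, and Kumar et al.\ \cite{KLRG} reached the same cost with certain non-MDS codes. Banawan, Arasli and Ulukus \cite{BAU} combined coding with partial replication and achieved $f_K(t)$ on the finite set
\[
\mathcal F_N=\{i/j:\ 1\leq j\leq i\leq N\}.
\]
They left open whether the whole curve $f_K$ is achievable.

Less is known when the storage code is unrestricted. Chan, Ho and Yamamoto \cite{CHY} formulated the tradeoff for $K\to\infty$ and analyzed it within a class of linear schemes that encode messages separately. Encoding messages jointly can beat $f_K$ \cite{SJ2,ST,GZT}, most recently in the work of Xu et al.\ \cite{Xu}, and nonlinear codes help when $N=K=2$ \cite{SJ2,TSC}. General lower bounds appear in \cite{AKT,Tian,GZT}. Tian \cite{Tian} treats the two ends of the tradeoff, and Guo, Zhou and Tian \cite{GZT} characterize it within a factor of two in each regime.

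\textbf{Summary of Contribution and Insights--} We enlarge $\mathcal F_N$ to a set $\Sigma_N$ that is infinite for $N\geq4$ and fills most of $[1,N]$ for large $N$. We show that separate linear codes reach $f_K(t)$ exactly when $t\in\Sigma_N$, which answers the question of \cite{BAU} for such codes. We also show that, on $\Sigma_N$, the gain from joint or nonlinear coding vanishes as $K$ grows. In particular, the corner points of \cite{Source} are asymptotically optimal among all schemes.

The scheme uses \emph{balanced} array codes, in which no subcode has a smaller storage overhead than the whole code. Their possible overheads are the numbers found by Kruglyak, Rabanovich and Samoilenko \cite{KRS} in their study of sums of projections. The converses rest on two ideas: a) any storage code, linear or not, can be split into layers that each obey the information inequality of a balanced code; and b) the answers to many repeated retrievals must be redundant, whatever side information is given.

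\section{Storage Constrained PIR with Arbitrary Codes}

Let $N,K\geq2$. The messages $W=(W_1,\ldots,W_K)$ are independent and uniform on a finite alphabet, with $H(W_k)=L$. Database $n$, written DB$_n$, stores a function $Z_n$ of $W$ with
\[
H(Z_n)\leq\mu KL,\qquad t:=N\mu\in[1,N].
\]
To retrieve $W_k$, the user draws queries $Q^{[k]}=(Q^{[k]}_1,\ldots,Q^{[k]}_N)$ independently of $W$. The answer $A_n^{[k]}$ is a fixed function of $(Q_n^{[k]},Z_n)$, and $A^{[k]}=(A_1^{[k]},\ldots,A_N^{[k]})$. Privacy means that the law of $Q_n^{[k]}$ does not depend on $k$. Correctness means that
\[
H(W_k\mid A^{[k]},Q^{[k]})\leq\varepsilon L\quad\text{for all }k.
\]
The download cost $D$ is the expected number of downloaded bits divided by $L$. Our converses use only $DL\geq\sum_nH(A_n^{[k]}\mid Q_n^{[k]})$. Let $D^*(\mu)$ be the infimum of the costs that can be met for every $\varepsilon>0$. The capacity is $C^*(\mu)=1/D^*(\mu)$.

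The storage is \emph{separate} if $Z_n=(Z_{n,1},\ldots,Z_{n,K})$ with $Z_{n,k}$ a function of $W_k$. It is \emph{linear} if the messages are vectors over a finite field and each $Z_n$ is linear in $W$. The subscripts $\mathrm{sep}$, $\mathrm{lin}$ and $\mathrm{sep,lin}$ denote optima over these classes. Only the storage is restricted: queries and answers remain arbitrary. We first record three standard reductions.

\begin{lemma}\label{L1}
(i) Schemes can be mixed in rational proportions, which averages their total storage and their download cost. (ii) The total storage can be spread equally over the databases at no cost. (iii) For separate storage, we may assume that all messages use the same encoder. These operations preserve separateness, and linearity over a common field.
\end{lemma}

\pf{Lemma \ref{L1}} Split every message into parts and run independent schemes on the parts. For (i), use suitable numbers of copies of the given schemes. For (ii), use the $N$ cyclic relabellings of the databases. For (iii), use the $K$ cyclic relabellings of the messages, so that each message passes once through each original encoder. \done

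\section{Main Results and Discussions}

Let $\gamma(t)=t/(t-1)$ and $\phi(t)=N-\gamma(t)$ for $t>1$. For $N\geq4$, the increasing map $\phi$ has the fixed points
\[
\tau_\pm=\tfrac12\big(N\pm\sqrt{N^2-4N}\big),\qquad\gamma(\tau_\pm)=\tau_\mp .
\]
The sequence $u_0=N$, $u_1=N-1$, $u_{j+2}=\phi(u_j)$ decreases strictly to $\tau_+$. Define
\[
\Sigma_N=\{1\}\cup\{\gamma(u_j):j\geq0\}\cup[\tau_-,\tau_+]\cup\{u_j:j\geq0\}\qquad(N\geq4),
\]
and let $\Sigma_2=\{1,2\}$ and $\Sigma_3=\{1,\frac32,2,3\}$. Apart from the omitted point $0$, these are the sets of \cite{KRS}. For instance,
\[
\Sigma_4=\{1,\tfrac43,\tfrac32,\tfrac85,\tfrac53,\ldots,2,\ldots,\tfrac{12}5,\tfrac52,\tfrac83,3,4\}.
\]
A \emph{gap} is a component of $[1,N]\setminus\Sigma_N$. Let $\bar f_K$ agree with $f_K$ on $\Sigma_N$ and be affine across each gap. It is continuous, convex and decreasing. Define $\bar\gamma$ on $[\frac N{N-1},N]$ from $\gamma$ in the same way.

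\begin{theorem}\label{T1}
For all $N$, $K$ and $\mu=t/N$, the lower convex hull of the pairs
\[
\left(\frac sN,\ 1+\frac1s+\cdots+\frac1{s^{K-1}}\right),\qquad s\in\Sigma_N,
\]
is achievable by zero-error schemes with separate linear storage. That is, $D^*(\mu)\leq D^*_{\rm sep,lin}(\mu)\leq\bar f_K(t)$.
\end{theorem}

\begin{theorem}\label{T2}
For all $N$, $K$ and $\mu=t/N$,
\[
D^*_{\rm sep,lin}(\mu)=\bar f_K(t)\qquad\text{and}\qquad D^*_{\rm sep}(\mu)\geq f_K(t).
\]
The second bound is an equality for $t\in\Sigma_N$.
\end{theorem}

\begin{theorem}\label{T3}
For all $N$, $K$ and $\mu=t/N$:
\begin{itemize}
\item[(a)] $C^*(\mu)\leq1-\frac1t+6K^{-1/3}$;
\item[(b)] $C^*_{\rm lin}(\mu)\leq1/\bar\gamma(t)+6K^{-1/3}$ if $t\geq\frac N{N-1}$;
\item[(c)] $C^*(\mu)\leq1/\bar\gamma(t)+6K^{-1/3}$ if $N\geq3$ and $t\geq N-1$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{C1}
For fixed $N$ and $\mu=t/N$,
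\[
\lim_{K\to\infty}C^*_{\rm lin}(\mu)=\begin{cases}0,&t<\frac N{N-1},\\[2pt] 1/\bar\gamma(t),&t\geq\frac N{N-1}.\end{cases}
\]
The unrestricted capacity $C^*(\mu)$ has the same limit for all $t\in[1,\frac N{N-1}]\cup\Sigma_N\cup[N-1,N]$. On $\Sigma_N$ the limit is $1-\frac1{N\mu}$.
\end{corollary}

\begin{remark}\normalfont
Since $f_K$ is strictly convex, Theorem \ref{T2} and \cite{BAU} give $\mathcal F_N\subseteq\Sigma_N$. For the same reason, Theorem \ref{T1} strictly improves \cite{Source,BU,BAU} at every $t\in\Sigma_N\setminus\mathcal F_N$ and for every $K$. For $N\leq3$ the two sets coincide, and only the converses are new. The joint MDS schemes of \cite{ST,Xu} also have overheads in $\mathcal F_N$. By Theorem \ref{T3}(a), memory sharing among any schemes with such overheads is strictly worse than Theorem \ref{T1} at each $t\in\Sigma_N\setminus\mathcal F_N$ once $K$ is large.
\end{remark}

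\begin{remark}\label{R2}\normalfont
We do not determine $C^*$ for finite $K$, where joint coding can beat $\bar f_K$. Its limit also remains open on $(\frac32,2)$ for $N=3$, and on the gaps inside $(\frac N{N-1},\tau_-)\cup(\tau_+,N-1)$ for $N\geq4$. Only nonlinear storage could improve the limit there. Each of these two intervals has length at most $x=\tau_--1\leq1$, and the first is shorter. As $x+1/x=N-2$, their total length is less than $2/(N-3)$.
\end{remark}

\textbf{Storage Scheme for $\mu=t/N$:} A \emph{code} is a tuple of surjective linear maps $G_n:\F^d\to\F^{d_n}$, $n=1,\ldots,N$, with $d\geq1$ and $d_n\geq0$. Its \emph{overhead} is $t=\sum_nd_n/d$. We cut every message into \emph{rows} $x\in\F^d$, and DB$_n$ stores $G_nx$ for each row. The total storage is $tKL$, and Lemma \ref{L1}(ii) turns this into $\mu KL$ per database. The code is \emph{balanced} if
\begin{equation}\label{bal}
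\sum_n\dim G_nS\geq t\dim S\qquad\text{for every subspace }S\subseteq\F^d.
\end{equation}
This is semistability in the sense of King \cite{King}. When all $d_n=1$, it is the generalized Hamming weight condition of \cite{KLRG}. Two examples precede the general proofs.

\begin{example}[$N=4$ databases, $K=2$ messages, $\mu=5/8$]\label{E1}\normalfont
A row is a pair of bits $(x,y)$. The four databases store $(x,y)$, $x$, $y$ and $x+y$ respectively, so $t=5/2$. A row can be decoded from DB$_1$ alone or from any two other databases. Each message has $25$ rows. The user permutes the rows of the two messages independently and uniformly, and calls them $a_i$ (desired) and $b_i$ (undesired). Each database returns its coded version of the entries in its column of Table \ref{tab1}.

\begin{table}[ht]
\centering\small\renewcommand{\arraystretch}{1.3}
\caption{Retrieval for $(N,K)=(4,2)$ and $t=5/2$}\label{tab1}\vspace{4pt}
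\begin{tabular}{|c|c|c|c|}\hline
DB$_1$&DB$_2$&DB$_3$&DB$_4$\\\hline
$a_1,a_2,a_6,a_7$&$a_3,a_4,a_8,a_9$&$a_4,a_5,a_9,a_{10}$&$a_3,a_5,a_8,a_{10}$\\
$b_1,b_2,b_6,b_7$&$b_3,b_4,b_8,b_9$&$b_4,b_5,b_9,b_{10}$&$b_3,b_5,b_8,b_{10}$\\\hline
$a_{11}+b_3,\ a_{12}+b_4$&$a_{13}+b_1,\ a_{14}+b_2$&$a_{14}+b_1,\ a_{15}+b_2$&$a_{13}+b_1,\ a_{15}+b_2$\\
$a_{16}+b_5,\ a_{17}+b_8$&$a_{18}+b_5,\ a_{19}+b_6$&$a_{19}+b_3,\ a_{20}+b_6$&$a_{18}+b_4,\ a_{20}+b_6$\\
$a_{21}+b_9,\ a_{22}+b_{10}$&$a_{23}+b_7,\ a_{24}+b_{10}$&$a_{24}+b_7,\ a_{25}+b_8$&$a_{23}+b_7,\ a_{25}+b_9$\\\hline
\end{tabular}
\end{table}

The single entries give $a_1,\ldots,a_{10}$ and $b_1,\ldots,b_{10}$. The sums then give $a_{11},\ldots,a_{25}$. Each database sees four single rows of each message and six sums, on distinct random rows, so the scheme is private. The user downloads $14\cdot5=70$ bits to obtain $50$. The cost is $7/5=f_2(5/2)$, while \cite{Source,BAU} give $17/12$.
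\end{example}

\begin{example}[$N=5$ databases, $K\to\infty$]\normalfont
Here $[\tau_-,\tau_+]\approx[1.382,3.618]$. On this whole interval, the optimal cost over all schemes tends to $t/(t-1)$. Table \ref{tab2} compares some values.
\begin{table}[ht]
\centering\renewcommand{\arraystretch}{1.3}
\caption{Limiting download cost for $N=5$}\label{tab2}\vspace{4pt}
\begin{tabular}{|l|c|c|c|c|}\hline
$t=N\mu$&$7/5$&$2$&$9/4$&$7/2$\\\hline
Uncoded storage \cite{Source}&$\infty$&$2$&$15/8$&$17/12$\\
Hybrid MDS storage \cite{BAU}&$18/5$&$2$&$11/6$&$17/12$\\
Optimum (Corollary \ref{C1})&$7/2$&$2$&$9/5$&$7/5$\\\hline
\end{tabular}
\end{table}
\end{example}

Example \ref{E1} reads each row from a set of databases holding exactly $d$ of its symbols, as in \cite{BU,KLRG}. This is not always possible. For $N=4$ and $t=8/3$, our code has $d=3$ and all $d_n=2$, so no such set exists. The general scheme therefore asks each database for linear combinations of rows.

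\section{Proof of Theorem 1 (PIR from Balanced Codes)}

We first find the possible overheads. The next lemma is the linear-algebra form of the theorem in \cite{KRS}. Its ideas come from that work and from the reflection functors of \cite{BGP}. We give a proof because we need part (a) over finite fields.

\begin{lemma}\label{L2}
(a) Over any field, the overhead of a balanced code lies in $\Sigma_N\cup\{0\}$. (b) Over $\CC$, every rational $t\in\Sigma_N$ is the overhead of a balanced code.
\end{lemma}

\pf{Lemma \ref{L2}} Let $\mathcal T\subseteq[0,N]$ be the set of overheads of balanced codes over the given field, and take such a code with overhead $t$. If $t>0$, then \eqref{bal} forces $\bigcap_n\ker G_n=0$, so $t\geq1$. We show that $\mathcal T$ is closed under two reflections.

\emph{The map $t\mapsto N-t$.} The restriction maps $(\F^d)^*\to(\ker G_n)^*$ form a code of overhead $N-t$. The $n$th image of the annihilator $S^\perp$ has dimension $(d-d_n)-(\dim S-\dim G_nS)$. By \eqref{bal}, these dimensions sum to at least $(N-t)(d-\dim S)$. So the new code is balanced.

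\emph{The map $t\mapsto\gamma(t)$ for $t>1$.} Let $\mathcal E=\bigoplus_n\F^{d_n}$. For a subspace $\mathcal C\subseteq\mathcal E$ with $\dim\mathcal E=t\dim\mathcal C$, the $N$ coordinate projections of $\mathcal C$ form a balanced code of overhead $t$ if and only if
\[
t\dim(\mathcal C\cap\mathcal Y)\leq\dim\mathcal Y\quad\text{for all }\mathcal Y=\textstyle\bigoplus_n\mathcal Y_n,\ \ \mathcal Y_n\subseteq\F^{d_n}.
\]
For one direction take $S=\mathcal C\cap\mathcal Y$. For the other, let $\mathcal Y_n$ be the $n$th projection of $S$. Now $\mathcal C=\{(G_nx)_n:x\in\F^d\}$ satisfies this condition, and hence
\[
\dim(\mathcal C^\perp\cap\mathcal Y^\perp)=\dim\mathcal E-\dim\mathcal C-\dim\mathcal Y+\dim(\mathcal C\cap\mathcal Y)\leq\big(1-\tfrac1t\big)\dim\mathcal Y^\perp.
\]
So $\mathcal C^\perp$ satisfies it with $\gamma(t)$ in place of $t$.

(a) The set $\mathcal T$ avoids $(0,1)$ and therefore $(N-1,N)$. This settles $N=2$. For $N=3$, the map $\gamma$ sends $(1,\frac32)$ to $(3,\infty)$ and $(\frac32,2)$ to $(2,3)$, so these intervals are avoided too. For $N\geq4$, put $u_{-1}=\infty$. The map $\phi^{-1}(t)=\gamma(N-t)$ sends $\mathcal T\cap(1,N-1)$ into $\mathcal T$. For $j\geq1$ it sends $(u_{j+1},u_j)$ onto $(u_{j-1},u_{j-2})$. By induction, the only points of $\mathcal T$ above $\tau_+$ are the $u_j$. Applying $\gamma$ handles $(1,\tau_-)$.

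(b) Replication gives $1,\ldots,N$. The reflections then give all $u_j$ and $\gamma(u_j)$, and $\frac32$ when $N=3$. It remains to treat rational $t\in[\tau_-,\tau_+]$ for $N\geq5$, where $\tau_\pm$ are irrational. On $(\tau_-,\tau_+)$, the map $\phi$ is an increasing bijection with no fixed point, and $\phi(2)=N-2$. So the images of $[2,N-2]$ under the integer powers of $\phi$ cover this interval. Adding $N-5$ databases that each store everything or nothing, we reduce to $N=5$ and $t=2+\sigma$ with rational $\sigma\in[0,1]$.

Choose an even $d$ with $d\sigma$ an integer, and index the standard basis $e_i$ of $\CC^d$ modulo $d$. Let $\xi_i$ be the fractional part of $i\sigma$, and set
\[
v_i^\pm=\sqrt{\xi_i/2}\;e_i\pm\sqrt{1-\xi_i/2}\;e_{i+1}.
\]
For a fixed sign and a fixed parity of $i$, these vectors are orthonormal. The orthogonal projections $\Pi_1,\ldots,\Pi_4$ onto the four resulting spans sum to $\mathrm{diag}(2+\xi_i-\xi_{i-1})$. Since $\xi_i-\xi_{i-1}\in\{\sigma,\sigma-1\}$, the matrix $\Pi_5=tI-\Pi_1-\cdots-\Pi_4$ is diagonal with entries $0$ and $1$. For the orthogonal projection $\Pi$ onto any subspace $S$,
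\[
t\dim S=\sum_n\mathrm{tr}(\Pi\,\Pi_n\Pi)\leq\sum_n\dim\Pi_nS,
\]
with equality for $S=\CC^d$. So the $\Pi_n$, as maps onto their images, form a balanced code of overhead $t$. \done

We use the following theorem on noncommutative rank \cite{GGOW,IQS}. \emph{Let $\mathcal M$ be a linear space of square complex matrices. Suppose that, for every subspace $S$, the span $\mathcal MS$ of $\{Ms:M\in\mathcal M,\,s\in S\}$ has dimension at least $\dim S$. Then $\mathcal M\otimes\CC^{e\times e}$ contains an invertible matrix for some $e\geq1$.}

\begin{lemma}\label{L3}
Let $t\in\Sigma_N$ be rational. For every sufficiently large prime $q$, there are matrices $G_n\in\F_q^{d_n\times d}$ and rank-$b$ matrices $Y_n\in\F_q^{b\times a}$, with $\sum_nd_n/d=a/b=t$, such that the square matrix obtained by stacking $G_1\otimes Y_1,\ldots,G_N\otimes Y_N$ is invertible.
\end{lemma}

\pf{Lemma \ref{L3}} Take a balanced complex code of overhead $t=a_0/b_0$. Let $\mathcal M$ consist of the stacked matrices $(G_n\otimes Y_n)_n$ with arbitrary $Y_n\in\CC^{b_0\times a_0}$. Given $S\subseteq\CC^d\otimes\CC^{a_0}$, let $S_0\subseteq\CC^d$ be spanned by all $(I\otimes y)s$, where $s\in S$ and $y$ is a row vector. Then $S\subseteq S_0\otimes\CC^{a_0}$. Taking one $Y_n$ of rank one and the others zero shows that $\mathcal MS\supseteq\bigoplus_nG_nS_0\otimes\CC^{b_0}$. By \eqref{bal},
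\[
\dim\mathcal MS\geq b_0t\dim S_0=a_0\dim S_0\geq\dim S.
\]
Hence some stacked matrix with $(a,b)=(ea_0,eb_0)$ is invertible. Its determinant is therefore a nonzero integer polynomial in the entries of all $G_n$ and $Y_n$. Multiply this polynomial by the leading $b\times b$ minor of every $Y_n$. Choose an integer point at which the product is nonzero, and reduce modulo any prime that does not divide its value. \done

We now build the scheme for rational $t\in\Sigma_N$ with $t>1$. As in \cite{CHY,TGE}, the undesired messages will align into codewords. As in \cite{ZTSL}, a database omits the part of its answer that is known to be zero.

Let the columns of $R_n\in\F_q^{a\times(a-b)}$ be a basis of $\ker Y_n$. Define
\[
E_n=R_n\otimes Y_n:\ \Lambda\to\Omega,\qquad\Lambda=\F_q^{a-b}\otimes\F_q^a,\quad\Omega=\F_q^a\otimes\F_q^b.
\]
Every $E_n$ has rank $b(a-b)$. We claim that the map
\begin{equation}\label{inj}
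(w,z)\longmapsto\big((G_n\otimes E_n)w+(G_n\otimes I)z\big)_{n=1}^N,\qquad w\in\F_q^d\otimes\Lambda,\quad z\in\F_q^d\otimes\Omega,
\end{equation}
is injective. Suppose that all its components vanish. Applying $I\otimes Y_n\otimes I_b$ to the $n$th gives $(G_n\otimes Y_n\otimes I_b)z=0$ for all $n$, so $z=0$ by Lemma \ref{L3}. A left inverse of $R_n$ then gives $(G_n\otimes I_{a-b}\otimes Y_n)w=0$ for all $n$, so $w=0$.

\medskip\noindent\textbf{Storage:} Let $W_k\in\F_q^d\otimes\Omega^{\otimes(k-1)}\otimes\Lambda\otimes\Omega^{\otimes(K-k)}$. Every message has $da(a-b)(ab)^{K-1}$ symbols. DB$_n$ stores $(G_n\otimes I)W_k$ for all $k$.

\medskip\noindent\textbf{Queries:} To retrieve $W_\theta$, the user draws independent uniform $P_k\in GL(\Omega)$ and $P'_k\in GL(\Lambda)$ for $k=1,\ldots,K$. The query to DB$_n$ is $(F_{n,1},\ldots,F_{n,K})$, where
\[
F_{n,\theta}=P_\theta E_nP'_\theta,\qquad F_{n,k}=P_kE_1P'_k\quad(k\neq\theta).
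\]
For every $\theta$, DB$_n$ sees $K$ independent uniform matrices of rank $b(a-b)$. So the scheme is private.

\medskip\noindent\textbf{Answers:} Write $F^{(k)}$ for $F$ acting on the $k$th of the last $K$ tensor factors. DB$_n$ computes
\[
A_n=\sum_k\big(G_n\otimes F_{n,k}^{(k)}\big)W_k\ \in\ \F_q^{d_n}\otimes\sum_k\mathrm{im}\,F_{n,k}^{(k)},
\]
and sends its coordinates in a basis of this subspace determined by the query. The quotient of $\Omega^{\otimes K}$ by $\sum_k\mathrm{im}\,F^{(k)}_{n,k}$ is $\bigotimes_k(\Omega/\mathrm{im}\,F_{n,k})$, which has dimension $b^{2K}$. So DB$_n$ sends $d_n\big((ab)^K-b^{2K}\big)$ symbols.

\medskip\noindent\textbf{Decoding:} The terms with $k\neq\theta$ sum to $(G_n\otimes I)z$, where $z$ does not depend on $n$. The user applies $P_\theta^{-1}$ to factor $\theta$. For each fixed coordinate of the other $K-1$ factors, the answers then have the form \eqref{inj}. Injectivity yields $(I\otimes(P'_\theta)^{(\theta)})W_\theta$, and hence $W_\theta$.

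\medskip The download cost is
\[
D=\frac{td\big((ab)^K-b^{2K}\big)}{da(a-b)(ab)^{K-1}}=\frac t{t-1}\big(1-t^{-K}\big)=f_K(t).
\]
For $t=1$, store one copy of the library and download all of it. The endpoints of every gap are rational and admit a common prime $q$. So Lemma \ref{L1} gives $\bar f_K(t)$ for all rational $t\in[1,N]$. Approximating other $t$ from below completes the proof of Theorem \ref{T1}.

\section{Proofs of Theorems 2 and 3 (Lower Bounds on the Download Cost)}

\textbf{Layers of a storage code:} A \emph{source} is a finite random variable $X$ together with functions $X_1,\ldots,X_N$ of $X$. An \emph{auxiliary} is any finite random variable jointly distributed with $X$. Call an auxiliary $U$ \emph{$\lambda$-bounded} if every finite $V$ jointly distributed with $(X,U)$ satisfies
\begin{equation}\label{bdd}
\sum_nI(X_n;V\mid U)\leq\lambda I(X;V\mid U).
\end{equation}
This is the information form of hypercontractivity. The data processing and tensorization steps below are standard for it \cite{Nair,BG}. Write
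\[
\Phi_\lambda(X\mid U)=\sum_nH(X_n\mid U)-\lambda H(X\mid U).
\]
Then \eqref{bdd} says that $\Phi_\lambda(X\mid U,V)\geq\Phi_\lambda(X\mid U)$.

\begin{lemma}\label{L4}
Suppose that $H(X)>0$, $\sum_nH(X_n)\leq tH(X)$ and $H(X\mid X_1,\ldots,X_N)\leq\varepsilon H(X)$. For every $\delta>0$ there are auxiliaries $U_0,\ldots,U_J$, with $U_0$ constant, and numbers $N\geq\lambda_1\geq\cdots\geq\lambda_J\geq1$ such that:
\begin{itemize}
\item[(i)] $U_{j-1}$ is a function of $U_j$, and $U_J$ determines $X$;
\item[(ii)] $U_{j-1}$ is $\lambda_j$-bounded;
\item[(iii)] the weights $p_j=I(X;U_j\mid U_{j-1})/H(X)$, which sum to $1$, satisfy $\sum_jp_j\lambda_j\leq t+\varepsilon+\delta$.
\end{itemize}
If $X$ is uniform on a finite vector space and the $X_n$ are linear in $X$, we can take all $\lambda_j\in\Sigma_N$.
\end{lemma}

\pf{Lemma \ref{L4}} \emph{General case.} Take a grid $N=\lambda_1>\cdots>\lambda_J=1$ of mesh at most $\delta$. The constant $U_0$ is $N$-bounded. For $1\leq j<J$, let $U_j=(U_{j-1},V)$, where $V$ minimizes $\Phi_{\lambda_{j+1}}(X\mid U_{j-1},V)$.

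The minimum exists. For each value of $U_{j-1}$, choosing $V$ means writing the conditional law of $X$ as a finite mixture. The graph of the continuous function $\Phi_{\lambda_{j+1}}$ on the probability simplex has a compact convex hull, so some finite mixture is best.

By minimality, $U_j$ is $\lambda_{j+1}$-bounded. Comparison with a constant $V$ gives
\[
\sum_nI(X_n;U_j\mid U_{j-1})\geq\lambda_{j+1}p_jH(X)\geq(\lambda_j-\delta)p_jH(X).
\]
Finally let $U_J=(U_{J-1},X)$. For $j=J$ the left side is $\sum_nH(X_n\mid U_{J-1})\geq(p_J-\varepsilon)H(X)$. The left sides sum over $j$ to $\sum_nH(X_n)$, which gives (iii).

\emph{Linear case.} We use the Harder--Narasimhan construction over the prime field. Write $X_n=G_nX$ and $\rho(S)=\sum_n\dim G_nS$. Let $S_0$ be the whole space. While $S_{j-1}\neq0$, put
\begin{equation}\label{HN}
\lambda_j=\max_{S\subsetneq S_{j-1}}\frac{\rho(S_{j-1})-\rho(S)}{\dim S_{j-1}-\dim S},
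\end{equation}
and let $S_j$ attain the maximum. Let $U_j$ be the coset $X+S_j$. Since $S_{j+1}$ is a candidate in \eqref{HN}, we have $\lambda_{j+1}\leq\lambda_j$. Telescoping gives $\sum_jp_j\lambda_j=\rho(S_0)/\dim S_0\leq t$.

For $S_j\subseteq S\subseteq S_{j-1}$, \eqref{HN} gives $\rho(S)-\rho(S_j)\geq\lambda_j(\dim S-\dim S_j)$. So the maps $S_{j-1}/S_j\to G_nS_{j-1}/G_nS_j$ form a balanced code of overhead $\lambda_j$. By Lemma \ref{L2}(a), $\lambda_j\in\Sigma_N\cup\{0\}$.

The function $\Phi=\Phi_{\lambda_j}$ is translation invariant. For (ii), it therefore suffices to show that the uniform law minimizes $\Phi$ among laws on $S_{j-1}$. This is a finite-group Brascamp--Lieb inequality \cite{Christ}, and we recall the usual convolution argument. For independent $Y,Y'$ on $S_{j-1}$,
\[
H(G_nY)+H(G_nY')\geq H\big(G_n(Y+Y')\big)+H(G_nY\mid Y+Y'),
\]
with equality when $G_n$ is replaced by the identity. Hence $\Phi(Y)+\Phi(Y')\geq\Phi(Y+Y')+\Phi(Y\mid Y+Y')$. The last term is at least the minimum of $\Phi$, so a sum of independent minimizers is a minimizer. Translate a minimizer so that its support contains $0$. Its convolution powers converge to the uniform law on a subspace $S\subseteq S_{j-1}$, and this law is again a minimizer. Its value is proportional to $\rho(S)-\lambda_j\dim S$, which by \eqref{HN} is minimized at $S=S_{j-1}$. This proves (ii).

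If $\lambda_j=0$, then $S_{j-1}\subseteq\bigcap_n\ker G_n$. So the layers with $\lambda_j=0$ have total weight at most $\varepsilon$. Raising these $\lambda_j$ to $1$ preserves (ii) and gives (iii). \done

\noindent\textbf{Two inequalities for answers:} We return to the source $(W;Z_1,\ldots,Z_N)$. From now on, $W$ and the auxiliaries are jointly independent of the queries, and \emph{every entropy is conditioned on all queries}. By privacy, $H(A_n^{[k]}\mid U)$ does not depend on $k$. Correctness gives, for every auxiliary $U$,
\begin{equation}\label{basic}
\sum_nH(A_n^{[k]}\mid U)\geq H(A^{[k]}\mid U)\geq H(W_k\mid U)+H(A^{[k]}\mid U,W_k)-\varepsilon L.
\end{equation}
It also gives $H(W_k\mid Z_1,\ldots,Z_N)\leq\varepsilon L$, so Lemma \ref{L4} applies to $W$.

For $x=(x_0,\ldots,x_{J-1})$, with the convention $x_J=0$, define
\[
(Tx)_j=\sum_{i=j+1}^J\frac{x_{i-1}-x_i}{\lambda_i}=\frac{x_j}{\lambda_{j+1}}+\sum_{i=j+1}^{J-1}\Big(\frac1{\lambda_{i+1}}-\frac1{\lambda_i}\Big)x_i.
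\]
The matrix $T$ has nonnegative entries, and its row sums equal $1/\lambda_J\leq1$.

\begin{lemma}\label{L5}
Let $U_0,\ldots,U_J$ satisfy (i) and (ii) of Lemma \ref{L4} for $W$, where $U_0$ need not be constant. Let $B_n$ be any collection of answers of DB$_n$. Put $B=(B_1,\ldots,B_N)$ and $x_j=\sum_nH(B_n\mid U_j)$. Then $H(B\mid U_j)\geq(Tx)_j$ for all $j<J$.
\end{lemma}

\pf{Lemma \ref{L5}} Fix the queries, so that $B_n$ is a function of $Z_n$. Draw $V$ from the conditional law of $U_i$ given $(B,U_{i-1})$, conditionally independently of $W$. Then $(B,U_{i-1},V)$ has the same law as $(B,U_{i-1},U_i)$. By \eqref{bdd},
\begin{align*}
x_{i-1}-x_i=\sum_nI(B_n;V\mid U_{i-1})&\leq\sum_nI(Z_n;V\mid U_{i-1})\\
&\leq\lambda_iI(W;V\mid U_{i-1})=\lambda_iI(B;U_i\mid U_{i-1}).
\end{align*}
Divide by $\lambda_i$, sum over $i>j$, and average over the queries. \done

\pf{Theorem \ref{T2}} We run the recursion of \cite{SJ} on all layers at once. By Lemma \ref{L1}(iii), assume that all messages use the same encoder. Then the source $(W_k;Z_{1,k},\ldots,Z_{N,k})$ satisfies the hypotheses of Lemma \ref{L4}. Take its layers $U_{j,k}$, independently and with the same law for each $k$. For $0\leq k\leq K$, put
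\[
U_j^k=(W_1,\ldots,W_k,U_{j,k+1},\ldots,U_{j,K}).
\]
We claim that $U=U^k_{j-1}$ is $\lambda_j$-bounded for $W$. Its $i$th component $U_{(i)}$ is $\lambda_j$-bounded for $W_i$, trivially so when $U_{(i)}=W_i$. Given $V$, let $V_i=(V,U,W_1,\ldots,W_{i-1})$. The pairs $(W_i,U_{(i)})$ are independent, so the chain rule gives
\[
I(Z_n;V\mid U)\leq\sum_iI(Z_{n,i};V_i\mid U_{(i)}),\qquad I(W;V\mid U)=\sum_iI(W_i;V_i\mid U_{(i)}).
\]
Applying \eqref{bdd} for each $i$ proves the claim.

Let $x_j^k=\sum_nH(A_n^{[\theta]}\mid U_j^k)/L$, which does not depend on $\theta$. Let $w_j=\sum_{i>j}p_i$. Apply \eqref{basic} with $U=U_j^{k-1}$. We have $H(W_k\mid U)=w_jL$. Also $H(A^{[k]}\mid U,W_k)=H(A^{[k]}\mid U_j^k)$, because $U_{j,k}$ is independent of $(W,U_j^k)$ given $W_k$. Lemma \ref{L5} now gives the coordinatewise inequality
\[
x^{k-1}\geq w-\varepsilon\mathbf 1+Tx^k,\qquad k=1,\ldots,K.
\]
Here $x^K=0$, and $(T^sw)_j=\sum_{i>j}p_i\lambda_i^{-s}$ by induction on $s$. Since $T$ is nonnegative with row sums at most $1$, iteration yields
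\[
D\geq x_0^0\geq\sum_{s=0}^{K-1}(T^sw)_0-K\varepsilon=\sum_ip_if_K(\lambda_i)-K\varepsilon.
\]
As $f_K$ is convex and decreasing, $D\geq f_K(t+\varepsilon+\delta)-K\varepsilon$. For linear storage all $\lambda_i$ lie in $\Sigma_N$, so $f_K(\lambda_i)=\bar f_K(\lambda_i)$. The same bound then holds with $\bar f_K$, extended as a constant beyond $N$. Let $\delta,\varepsilon\to0$. Theorem \ref{T1} supplies the matching upper bounds. \done

\noindent\textbf{Jointly encoded storage:} In general, conditioning on a message can destroy \eqref{bdd}, so the recursion above fails. We instead retrieve each of a few messages many times, so that the entropy of the retrieved messages becomes negligible.

Let $r=\lceil K^{1/3}\rceil$ and $m=r^2$. Draw independent uniform indices $\kappa_0,\ldots,\kappa_{r-1}\in\{1,\ldots,K\}$, which we treat as part of the queries. In block $\ell$, retrieve $W_{\kappa_\ell}$ a total of $r$ times, with fresh randomness each time. Let $B_n$ consist of the $m$ answers of DB$_n$, and let $B=(B_1,\ldots,B_N)$.

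\begin{lemma}\label{L6}
Let $\eta=(2D+1)K^{-1/3}+\varepsilon$. For every auxiliary $U$,
\[
\frac1{mL}\Big(\sum_nH(B_n\mid U)-H(B\mid U)\Big)\geq\frac{H(W\mid U)}{KL}-\eta.
\]
\end{lemma}

\pf{Lemma \ref{L6}} Write $B_n=(B_{n,1},\ldots,B_{n,m})$ and $h_i=\sum_nH(B_{n,i+1}\mid B_{n,1},\ldots,B_{n,i},U)$. By privacy, the $m$ queries received by one database are independent and identically distributed. Hence
\[
DL\geq h_0\geq h_1\geq\cdots\geq h_{m-1},\qquad\sum_ih_i=\sum_nH(B_n\mid U).
\]
Let $B^{<\ell}$ denote all answers in the blocks before $\ell$, so that $H(B^{<\ell})\leq\ell rDL$. Since $\kappa_\ell$ is uniform and independent of $W$, $U$ and these blocks,
\[
g_\ell:=H(W_{\kappa_\ell}\mid U,B^{<\ell})=\frac1K\sum_kH(W_k\mid U,B^{<\ell})\geq\frac{H(W\mid U)-\ell rDL}K.
\]
Let $A=(A_1,\ldots,A_N)$ be the answers of any one retrieval in block $\ell$. Dropping the past answers of the other databases gives $\sum_nH(A_n\mid U,B^{<\ell})\leq h_{\ell r}$. For fixed earlier queries, $(U,B^{<\ell})$ is an auxiliary. So \eqref{basic} gives, after averaging,
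\[
H(A\mid U,B^{<\ell},W_{\kappa_\ell})\leq h_{\ell r}-g_\ell+\varepsilon L.
\]
Given $(U,B^{<\ell})$, the whole block therefore has entropy at most $L+r(h_{\ell r}-g_\ell+\varepsilon L)$. By monotonicity, $r\sum_\ell h_{\ell r}\leq rDL+\sum_ih_i$. Summing over the $r$ blocks,
\[
H(B\mid U)\leq\sum_nH(B_n\mid U)-\frac mKH(W\mid U)+mL\Big(\frac{D+1}r+\frac{r(r-1)D}{2K}+\varepsilon\Big).
\]
Finally, $r\geq K^{1/3}$ and $r(r-1)/2\leq K^{2/3}$. \done

\pf{Theorem \ref{T3}} For $1<\alpha\leq\beta$, let
\[
\psi(\lambda)=\frac{\alpha\beta-\lambda}{(\alpha-1)(\beta-1)}.
\]
This decreasing line meets $\gamma$ at $\alpha$ and $\beta$, and is tangent to it if $\alpha=\beta$. By convexity of $\gamma$, we have $\psi(\lambda)(1-1/\lambda)\leq1$ for all $\lambda\geq1$ outside $(\alpha,\beta)$. Also $\psi(1)=\gamma(\alpha)+\gamma(\beta)-1$.

\emph{Parts (a) and (b).} Apply Lemma \ref{L4} to $W$. For (a), we may assume $t>1$ by monotonicity of $C^*$, and we take $\alpha=\beta=t$. For (b), make the same choice if $t\in\Sigma_N$. Otherwise let $(\alpha,\beta)$ be the gap containing $t$. In all cases no $\lambda_i$ lies in $(\alpha,\beta)$.

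The decreasing map $\gamma$ permutes $\Sigma_N\setminus\{1\}$, so it sends this gap to a gap. Gaps have length at most $1$, because $\Sigma_N$ contains $1,\ldots,N$. Thus in all cases $\psi(1)\leq2\gamma(\beta)\leq2\psi(t)$.

Put $\Delta_i=\sum_nI(B_n;U_i\mid U_{i-1})/(mL)\geq0$, so that $\sum_i\Delta_i\leq D$. Lemma \ref{L5}, together with Lemma \ref{L6} for $U=U_j$, gives
\begin{equation}\label{tails}
\sum_{i>j}\Delta_i\Big(1-\frac1{\lambda_i}\Big)\geq\sum_{i>j}p_i-\eta,\qquad j=0,\ldots,J-1.
\end{equation}
Let $c_0=0$ and $c_i=\max\{\psi(\lambda_i),0\}$. Then $c_0\leq c_1\leq\cdots\leq c_J\leq\psi(1)$. Multiply \eqref{tails} by $c_{j+1}-c_j$ and sum over $j$ to obtain
\begin{equation}\label{final}
D\geq\sum_ic_i\Delta_i\Big(1-\frac1{\lambda_i}\Big)\geq\sum_ic_ip_i-c_J\eta\geq\psi(t+\varepsilon+\delta)-2\psi(t)\eta.
\end{equation}
Let $\delta,\varepsilon\to0$, and let $D$ tend to the optimal cost $D_0\geq1$ of the class in question. We get $D_0\geq\psi(t)\big(1-6D_0K^{-1/3}\big)$. Dividing by $D_0\psi(t)$ gives
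\[
\frac1{D_0}\leq\frac1{\psi(t)}+6K^{-1/3}.
\]
Here $\psi(t)=\gamma(t)$ in (a), and $\psi(t)=\bar\gamma(t)$ in (b).

\emph{Part (c).} We condition on the content of one database, as in \cite{AKT}. Given $Z_n$, the answers $B_n$ are known, and each of the other $N-1$ collections has entropy at most $H(B\mid Z_n)$. Lemma \ref{L6} with $U=Z_n$ therefore gives
\[
(N-2)H(B\mid Z_n)\geq mL(1-\mu-\eta).
\]
Average the inequality $H(B)\geq H(B_n)+H(B\mid Z_n)$ over $n$, and insert it into Lemma \ref{L6} with constant $U$. This yields
\[
\Big(1-\frac1N\Big)D\geq\Big(1-\frac1N\Big)\frac{\sum_nH(B_n)}{mL}\geq1+\frac{1-\mu}{N-2}-2\eta.
\]
For $(\alpha,\beta)=(N-1,N)$ we have $\bar\gamma(t)=\psi(t)=\frac N{N-1}\big(1+\frac{1-\mu}{N-2}\big)$. Hence $D\geq\psi(t)-2\psi(t)\eta$, and we finish as after \eqref{final}. \done

\pf{Corollary \ref{C1}} For $t\geq\frac N{N-1}$, combine Theorems \ref{T1} and \ref{T3} with $\bar f_K\leq\bar\gamma$. For smaller $t$ we use Tian's bound \cite{Tian}, whose proof is short. By privacy and correctness, $H\big(W_k\mid A_n^{[1]},(Z_i)_{i\neq n}\big)\leq\varepsilon L$ for every $k$. Hence $H(A_n^{[1]})+(N-1)\mu KL\geq(1-\varepsilon)KL$. Summing over $n$ and letting $\varepsilon\to0$ gives $D^*(\mu)\geq K\big(N-(N-1)t\big)$, which tends to infinity with $K$. \done

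\section{Conclusion}

We showed that the download cost $1+\frac1t+\cdots+\frac1{t^{K-1}}$ is achievable at storage $\mu=t/N$ for every $t\in\Sigma_N$. The convex hull of these points is optimal for separate linear storage at every $K$, and for all linear storage as $K\to\infty$. On $\Sigma_N$, the unrestricted capacity tends to $1-\frac1{N\mu}$. Two questions remain open: (i) whether nonlinear storage can improve the limit inside the gaps listed in Remark \ref{R2}; and (ii) how fast the gain from joint coding decays, since we do not know whether the order $K^{-1/3}$ is sharp.

\end{document}
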